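# Sub-keV dark matter can heat and ionize gas clouds from the outside

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutral gas is a leading detector of dark matter with mass between 30 eV and 1 keV decaying to photons, yet current searches count only photons emitted inside the gas. We treat the photon transport and find two effects. First, photon conservation weakens the recent dense-cloud limit at 30–100 eV by six to seven orders of magnitude. Second, decays throughout the Universe illuminate every cloud, and their effective column exceeds that of the dwarf galaxy Leo T. Including external photons strengthens the Leo T heating limit on the lifetime by factors of 1.7–10 at 308–870 eV. At 435 eV we obtain $\tau>1.1\times10^{26}$ s, or $g_{a\gamma}<3.9\times10^{-15}\,{\rm GeV}^{-1}$ for axion-like particles. The predicted Hα signal of Leo T, which gives the strongest published limits, grows by factors of 1.4–1.6 at 38–109 eV and by 20 at 870 eV. The Hα limits improve by the same factors if the published flux bound applies to uniform emission, an assumption we examine.

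---

***Introduction*** — Whether dark matter (DM) has any interaction besides gravity is still unknown. Light bosons such as axion-like particles (ALPs) are natural candidates, and they generically decay to two photons. For masses between 30 eV and 1 keV, these photons are largely absorbed by Galactic hydrogen and helium before reaching us. The most productive strategy has therefore been to use gas itself as the detector.

Three observables have been used:

- Wadekar and Wang [1], building on Refs. [2,3], required DM heating in Leo T not to exceed the cooling of its gas.
- De la Torre Luque, Carenza and Nguyen [4] proposed the ionization of dense molecular clouds (MCs), and reported the strongest ALP limits at 30–100 eV.
- Leane [5], and Leane and Sundaresan [6,7], used the absence of extended Hα emission from Leo T in MUSE data [8]. Above the ionization threshold their limits improve on those from heating and the CMB [6].

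To our knowledge, none of these analyses includes photons emitted outside the gas.

In this *Letter* we add them, as shown in Tables I and II. The idea that distant decays ionize neutral clouds dates back to studies of neutrino DM [9–11], and fluorescence is a standard probe of the ordinary UV background [12–14]. Our contributions are transport bounds for a cloud embedded in its own halo, the stronger limits that follow, and a correction to the MC limit.

***Ionization of opaque clouds*** — Let DM of mass $m$ and density $\rho$ decay at the rate $\Gamma=1/\tau$ into two photons of energy $E_0=m/2$. We set $c=1$ and denote optical depths by $t$. The energy flux at a point, summed over directions, is

$$U=\Gamma\int\frac{d\Omega}{4\pi}\int_0^\infty ds\,\rho(s)\,e^{-t(s)} .\tag{1}$$

Gas of density $n$ and cross section $\sigma$ absorbs a power $n\sigma U$ per unit volume.

For a cloud of size $L$, Eqs. (1), (3) and (4) of Ref. [4], multiplied by the absorption probability used there, give the ionization rate

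$$\zeta=\frac{2\Gamma\rho}{m}\,L\sigma\,(1+\theta_e)\,(1-e^{-n\sigma L}),\tag{2}$$

where $\theta_e$ counts secondary ionizations. The number of photons absorbed per photon emitted is then $n\sigma L(1-e^{-n\sigma L})$. This exceeds unity in an opaque cloud, because Eq. (2) collects photons from a distance $L$ although they travel only $1/n\sigma$.

Deep inside a uniform cloud, Eq. (1) gives $U\le\Gamma\rho/n\sigma$. Each H₂ ionization costs at least 15.4 eV, so

$$\zeta\le\frac{\Gamma\rho}{n\times15.4\ {\rm eV}} .\tag{3}$$

The fiducial target of Ref. [4] is region P8 of the *DRAGON* cloud, with $n=10^6\,{\rm cm^{-3}}$, $L=0.8$ pc and $\zeta<9.2\times10^{-19}\,{\rm s^{-1}}$. With the H₂ cross section of Ref. [15], $n\sigma L\simeq2\times10^7$ at $m=40$ eV and $10^6$ at 100 eV.

At 40 eV, Eq. (2) gives $\tau\gtrsim10^{27}$ s. Equation (3) shows that P8 cannot exclude any lifetime above $1.4\times10^{20}$ s, even for $\rho=2$ GeV cm⁻³. For the local cloud *L1551*, with $n\gtrsim3\times10^3\,{\rm cm^{-3}}$, the ceiling is about $10^{21}$ s.

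A good target therefore needs a low gas density, as Leo T has. Such a target is also thin enough for external photons to enter.

***UV/X-ray photons from outside the cloud*** — A photon emitted at redshift $z$ arrives with $E=E_0/(1+z)$. Decays in the interval $dz$ supply the isotropic flux

$$dU=\Gamma\,\Sigma_c\,\frac{e^{-t_{\rm IGM}}\,dz}{(1+z)^2h(z)},\qquad \Sigma_c=\frac{\bar\rho}{H_0}=1.74\times10^{31}\ {\rm eV\,cm^{-2}} .\tag{4}$$

Here $\bar\rho$ is the mean DM density today, $h=H(z)/H_0$ with $\Omega_m=0.315$ [16], and $t_{\rm IGM}$ is the intergalactic optical depth. For any function of photon energy we write

$$\langle F\rangle=\int_0^{z_{\max}}\frac{e^{-t_{\rm IGM}}\,F\big(E_0/(1+z)\big)}{(1+z)^2h(z)}\,dz,\qquad z_{\max}=\min\Big(3,\ \frac{E_0}{13.6\,{\rm eV}}-1\Big).$$

For Leo T we adopt the inputs of Ref. [5].

*Gas.* The warm neutral medium (WNM) has radius $R=350$ pc and mean density $0.06\,{\rm cm^{-3}}$. Its mean density along the central line of sight is $0.1\,{\rm cm^{-3}}$, giving a column $N_c=2.16\times10^{20}\,{\rm cm^{-2}}$. Where a profile is needed we use $n=0.15\,(1-r^2/R^2)\,{\rm cm^{-3}}$, which reproduces both means. We add a shielding envelope with equivalent neutral column $N_e=2\times10^{19}\,{\rm cm^{-2}}$.

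*Halo.* We take the more conservative profile of Ref. [5], a Burkert halo with $\rho_0=5.4$ GeV cm⁻³ and $r_0=400$ pc. It has a mass $1.11\times10^7M_\odot$ within $R$. Its column through the WNM, averaged over the MUSE field, is $\Sigma_{\rm in}=6.8\times10^{30}$ eV cm⁻². Its radial column from $R$ to 3 kpc is $\Sigma_h=1.6\times10^{30}$ eV cm⁻².

The cosmological column $\Sigma_c$ is thus 2.6 times $\Sigma_{\rm in}$. Redshift also moves photons that would cross the galaxy freely down to energies where it absorbs them.

Define $t_c=\sigma N_c$ and $t_e=\sigma N_e$. We show in the Supplementary Material that the heating of the WNM is at least $\Gamma fM$, with

$$M=M_q\,p(E_0)+\pi R^2\big[\Sigma_h\,a(E_0)+\Sigma_c\langle a\rangle\big],\tag{5}$$

$$a=\int_0^1 2\mu\,e^{-t_e/\mu}\big(1-e^{-t_c\mu^3}\big)\,d\mu,\qquad p=1-\frac{5}{2t_c}\,a\big|_{t_e=0}.\tag{6}$$

The three terms describe decays in the WNM, in the outer halo and in the rest of the Universe. The mass $M_q=7.95\times10^6M_\odot$ is the part of the interior DM that traces the gas. The heat fraction is $f=0.42$.

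The central Hα photon intensity obeys $4\pi I_\alpha\ge\Gamma S$, with

$$S=S_{\rm in}+\Sigma_h\,\mathcal R(E_0)+\Sigma_c\langle\mathcal R\rangle,\qquad \mathcal R=\frac{Y_eA_e+YA_w}{E},\tag{7}$$

$$A_e=\tfrac12-{\rm E}_3(t_e)+e^{-2t_0}(e^{t_e}-1),\qquad A_w={\rm E}_3(t_e)-{\rm E}_3(t_0)+e^{-t_0}-e^{t_e-2t_0}.\tag{8}$$

Here $t_0=t_e+t_c/2$, the ${\rm E}_k$ are exponential integrals, and $S_{\rm in}$ is the interior term given in Eq. (S5). The Hα yields per absorbed photon are $Y$ in the WNM and $Y_e$ in the envelope.

Equation (8) holds for any spherical opacity that does not increase outward. It is optimal in both limits. The sum $A_e+A_w$ tends to $2t_0$, the exact result for a transparent cloud, and to $1/2$, the exact result for an opaque cloud with a sharp edge.

***Results*** — We first require the heating not to exceed the cooling. As in Ref. [4], we use the conservative temperature of 7552 K. The mean cooling rate is then $1.46\times10^{-29}$ erg cm⁻³ s⁻¹ [1], or $7.7\times10^{34}$ erg s⁻¹ in total. This gives

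$$\tau>9.75\times10^{18}\,(M/M_\odot)\ {\rm s}.$$

For ALPs, $g_{a\gamma}=\sqrt{64\pi/m^3\tau}$.

**Table I.** Heating limits. The four mass columns are in $10^6M_\odot$, lifetimes in $10^{25}$ s, and couplings in $10^{-15}$ GeV⁻¹. "Previous" is the formula of Ref. [1], with absorbed fraction $1-e^{-\bar n\sigma R}$, evaluated with our halo and $f$. The original inputs would raise it by about 20%.

| $m$ (eV) | Previous | Interior | Halo | Cosmic | Gain | $\tau_{\rm prev}$ | $\tau$ | $g_{a\gamma}$ |
|---|---|---|---|---|---|---|---|---|
| 308 | 6.9 | 4.3 | 2.1 | 5.6 | 1.7 | 6.7 | **12** | 6.3 |
| 435 | 3.2 | 2.2 | 1.5 | 7.4 | 3.5 | 3.1 | **11** | 3.9 |
| 615 | 1.21 | 0.87 | 0.69 | 5.9 | 6.2 | 1.2 | **7.3** | 2.8 |
| 870 | 0.42 | 0.31 | 0.25 | 3.6 | 10 | 0.41 | **4.0** | 2.2 |

At every tabulated mass the new limit exceeds the previous heating limit and the previous Hα limit for the same halo. Below about 220 eV the envelope stops most external photons, and we claim no gain from heating.

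The cosmic term alone gives $\tau>(5.4,\ 7.2,\ 5.8,\ 3.5)\times10^{25}$ s at the four masses. These limits require no assumption about the DM content of Leo T.

For Hα, Refs. [5–7] bound the flux in a $1'\times1'$ field by $7.8\times10^{-18}$ erg cm⁻² s⁻¹. This is $4\pi I_\alpha<383$ cm⁻² s⁻¹, so that $\tau>S/(383\ {\rm cm^{-2}\,s^{-1}})$.

**Table II.** Hα signals in $10^{28}$ cm⁻², nominal lifetime limits in $10^{26}$ s, and couplings in $10^{-15}$ GeV⁻¹. "Previous" is the formula of Refs. [5,6], evaluated in steady state with our yields. The next three columns are added to it.

| $m$ (eV) | Previous | Rest of WNM | Halo | Cosmic | Gain | $\tau_{\rm prev}$ | $\tau$ | $g_{a\gamma}$ |
|---|---|---|---|---|---|---|---|---|
| 38.5 | 16.3 | – | 1.66 | 4.99 | 1.4 | 4.2 | **6.0** | 62 |
| 54.4 | 11.5 | – | 1.18 | 5.67 | 1.6 | 3.0 | **4.8** | 41 |
| 77 | 10.4 | – | 0.83 | 4.96 | 1.6 | 2.7 | **4.2** | 26 |
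| 109 | 10.4 | – | 0.59 | 3.99 | 1.4 | 2.7 | **3.9** | 16 |
| 154 | 10.1 | – | 0.46 | 1.38 | 1.2 | 2.6 | **3.1** | 11 |
| 218 | 7.53 | 1.71 | 0.57 | 1.56 | 1.5 | 2.0 | **3.0** | 6.6 |
| 308 | 3.88 | 2.82 | 1.03 | 2.59 | 2.7 | 1.0 | **2.7** | 4.1 |
| 435 | 1.56 | 1.88 | 1.16 | 4.13 | 5.6 | 0.41 | **2.3** | 2.7 |
| 615 | 0.56 | 0.81 | 0.67 | 4.38 | 11 | 0.15 | **1.7** | 1.8 |
| 870 | 0.19 | 0.29 | 0.28 | 3.08 | 20 | 0.050 | **1.0** | 1.4 |

With the same data and halo, the limit improves at every mass and stays at or above $10^{26}$ s throughout the table. The dip in the gain at 154 eV is due to intergalactic He II.

Both lifetime columns of Table II take the flux bound at face value, and Eq. (7) gives a reason for caution. The ordinary UV background has a photoionization rate $\Gamma_{\rm HI}\simeq4.6\times10^{-14}$ s⁻¹ [17]. Its photon flux is therefore at least $\Gamma_{\rm HI}/\sigma_0$, where $\sigma_0=6.3\times10^{-18}$ cm² is the threshold cross section. It alone produces

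$$4\pi I_\alpha\ge\frac{Y_e\,\Gamma_{\rm HI}}{2\sigma_0}\simeq1.5\times10^3\ {\rm cm^{-2}\,s^{-1}},$$

almost four times the bound. The likely explanation is that emission filling the field is subtracted along with the sky, although we have not reanalyzed the data. Such a subtraction would remove our external signal. It would also remove most of the previous signal, since the Burkert column varies by only 10% across the field.

We therefore regard both the old and the new Hα lifetimes as nominal. The gains in the predicted signal, and all of Table I, are independent of this issue.

***Discussion and conclusions*** — We have shown that photon transport changes gas-based searches for sub-keV DM in two ways. Dense MCs absorb only the photons emitted within a mean free path, so they are not competitive. Diffuse clouds also receive photons from their outer halos and from cosmological distances, and in Leo T these dominate the signal above about 400 eV.

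Our firmest result is the heating limit of Table I. Doubling the He II content of the intergalactic medium lowers it by less than 10%. Doubling $N_e$ lowers it by 29% at 308 eV and by 9% at 870 eV. The cooling rate is uncertain by a factor of about two, but it cancels in the gain.

Two limitations should be stated. Below 220 eV we improve the predicted Hα signal and the nominal limit, but we obtain no new exclusion that is independent of the MUSE zero level. In the upper part of our range, direct X-ray line searches [18] also apply and may be stronger; we have not recomputed them.

Three developments would extend these results:

i) An Hα observation of Leo T with offset sky fields would fix the zero level. The UV background fluorescence would then have to be modeled.

ii) An ordinary soft X-ray background of $(5\text{–}10)\times10^{-9}$ erg cm⁻² s⁻¹ sr⁻¹ per logarithmic energy interval, of the order adopted in Ref. [19], deposits $(4\text{–}8)\times10^{34}$ erg s⁻¹ according to Eq. (6). This is comparable to the cooling. We have not subtracted it, and a reliable subtraction would tighten the heating limit at all masses.

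iii) The cosmic term is the same for every cloud. Isolated, metal-poor H I clouds are therefore useful targets even when their DM content is unknown.

In conclusion, decays outside a gas cloud provide an unavoidable part of its signal, and including them raises the sensitivity of Leo T to sub-keV DM by up to an order of magnitude or more.

---

## Supplementary Material

### S.I. Additional details

**Ray inequalities.** Consider a spherical absorption coefficient $\kappa(r)$, and define $t(r)=\int_r^\infty\kappa\,dr$ and $t_0=t(0)$. Follow a straight ray from radius $r$, with direction cosine $\mu$ relative to the outward normal, until it reaches a radius $r'>r$. Write $t=t(r)$ and $t'=t(r')$.

(a) If $\mu>0$, the direction cosine grows along the ray, so $ds\le dr/\mu$. The optical depth is at most $(t-t')/\mu$.

(b) Suppose $\kappa$ does not increase outward, and measure $s$ from the point of closest approach to the center. The radius is at least $|s|$, so the local coefficient is at most $\kappa(|s|)$. The two legs of the ray have lengths at most $r$ and $r'$. For any $\mu$, the optical depth is therefore at most $2t_0-t-t'$.

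(c) The ray crosses a shell of thickness $dr'$ over a length of at least $dr'$.

We use (a) for outward directions and (b) for inward ones. By (c), a shell of DM with column $d\Sigma=\rho\,dr'$ contributes

$$dU(r)\ge\frac{\Gamma\,d\Sigma}{2}\Big[{\rm E}_2(t-t')+e^{\,t+t'-2t_0}\Big].\tag{S1}$$

The cosmological flux corresponds to $t'=0$.

**External Hα signal.** In steady state, the central line of sight has

$$4\pi I_\alpha=2\int_0^{t_0}\frac{Y(t)}{E}\,U\,dt ,$$

with yield $Y_e$ for $t<t_e$ and $Y$ for $t>t_e$. Inserting Eq. (S1) with $t'=0$ and using ${\rm E}_3'=-{\rm E}_2$ gives Eq. (8).

A halo shell may lie inside the envelope. Equation (S1) then gives the same expression with $t_e$ replaced by $t_e-t'$. We now show that this cannot reduce $\mathcal R$. Differentiate at fixed $t_w=t_c/2$, and use ${\rm E}_2(t_0)\le e^{-t_w}{\rm E}_2(t_e)$ and $2e^{-2t_e}-e^{-t_e}\le e^{-t_e}$. The result is

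$$E\,\frac{\partial\mathcal R}{\partial t_e}\le\big[Y_e-Y(1-e^{-t_w})\big]\big[{\rm E}_2(t_e)+e^{-t_0}\big].\tag{S2}$$

For the yields given below, the first bracket is negative for $13.6\le E\le435$ eV. Every shell outside $R$ therefore contributes at least $\Gamma\mathcal R\,d\Sigma$, which proves Eq. (7). The same inequality shows that a thinner envelope can only raise the signal.

**External heating.** A ray with impact parameter $b$ meets the surface of the WNM at direction cosine $\mu=\sqrt{1-b^2/R^2}$. For the parabolic profile, its optical depth through the WNM is $t_c\mu^3$. By (a), its optical depth through the envelope is at most $t_e/\mu$.

Since $2\pi b\,|db|=\pi R^2\,2\mu\,d\mu$, an isotropic flux $U$ deposits at least $\pi R^2Ua$. By (c), the outer halo supplies a column of at least $\Sigma_h$ along every ray. This gives the last two terms of Eq. (5).

**Interior decays.** For our profiles, $\rho/n$ has its minimum $q=28$ GeV at $r\simeq0.48R$. We split $\rho=qn+\delta\rho$, with $\delta\rho\ge0$. The first part has total mass $M_q$.

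Along a chord of depth $t_c\mu^3$, this part emits in proportion to $t_c\mu^3$, and an amount proportional to $1-e^{-t_c\mu^3}$ escapes. Using $\int_0^12\mu^4d\mu=2/5$ gives the absorbed fraction $p$ of Eq. (6). We discard $\delta\rho$ in the heating.

For Hα, Eq. (1) with $\rho=qn$ gives $U=(\Gamma q/\sigma)(1-\overline{e^{-t}})$, where $t$ is the depth to the edge of the WNM and the bar averages over directions. Let $x=r/R$, $s=x\mu$ and $\ell=\sqrt{1-x^2+s^2}$. Then

$$t=\tfrac14\,t_c\,(\ell-s)^2(2\ell+s).\tag{S3}$$

The central line of sight therefore absorbs a power $\Gamma qN_cP$ per unit area, with

$$P=1-\frac34\int_0^1dx\,(1-x^2)\int_{-1}^1d\mu\;e^{-t}.\tag{S4}$$

References [5,6] instead use $P_{\rm ap}=1-\exp(-\sigma\times3.1\times10^{19}\,{\rm cm^{-2}})$, which counts only photons emitted and absorbed within the aperture. We keep that treatment for $\delta\rho$, so that

$$S_{\rm in}=\frac{Y}{E_0}\big[\Sigma_{\rm in}P_{\rm ap}+\Sigma_q(P-P_{\rm ap})\big].\tag{S5}$$

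Here $\Sigma_q=5.9\times10^{30}$ eV cm⁻² is the field average of $qN$. The two terms are the first two signal columns of Table II. For $m\le154$ eV the second term is about 1% of the first or less, and we omit it. Averaging over the field lowers the gas column by 3%, which we neglect in $\mathcal R$ and $P$.

**Yields.** We use the H and He cross sections of Ref. [20], with He/H $=0.083$.

In the WNM we take $Y=0.46\max(1,E/30\,{\rm eV})$. This approximates Case B recombination together with the secondary ionizations and excitations included in Ref. [6]. In the envelope we omit secondaries and take $Y_e=0.40$, allowing for the escape of some recombination photons [12].

The heat fraction follows from Eq. (4) of Ref. [1] at an electron fraction of 0.02, after deducting 24.6 eV per photon. It lies between 0.40 and 0.44 for $E=77$–435 eV.

**Envelope.** The total H I mass is $4.1\times10^5M_\odot$ [21], of which our sphere holds $2.7\times10^5M_\odot$. If the rest lies at $r\ge R$, its radial column is at most $1.1\times10^{19}$ cm⁻².

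Gas ionized by the UV background has $\int n_e^2dr\lesssim3\times10^{16}$ cm⁻⁵. Over 3 kpc, the Cauchy–Schwarz inequality limits its column to $1.7\times10^{19}$ cm⁻². Its He II has about half the opacity of neutral gas. The sum of the two contributions motivates our estimate $N_e=2\times10^{19}$ cm⁻².

**Intergalactic absorption.** We take Poisson-distributed absorbers [22] with a column distribution proportional to $N^{-3/2}$. We normalize to $0.28(1+z)^{3/2}$ Lyman-limit systems per unit redshift, slightly above the measurement of Ref. [23]. Integrating $1-e^{-N\sigma_{\rm IGM}}$ over columns gives

$$\frac{dt_{\rm IGM}}{dz}=0.28\sqrt\pi\,(1+z)^{3/2}\sqrt{\sigma_{\rm IGM}/\sigma_0}\,.$$

We assume $\sigma_{\rm IGM}=\sigma+50\,\sigma_{\rm HeII}$, typical of a quasar-dominated background.

At local photon energy $E'$, the factor $0.28\sqrt{\pi\sigma_{\rm IGM}/\sigma_0}$ is at most $0.82\,(13.6\,{\rm eV}/E')^{3/2}$ below the He II edge. Above the edge it is at most $16\,(13.6\,{\rm eV}/E')^{3/2}$. We use these upper bounds, which integrate to

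$$t_{\rm IGM}=\Big(\frac{13.6\,{\rm eV}}{E}\Big)^{3/2}\big[0.82\,z_1+16\,(z-z_1)\big],\qquad z_1=\min\Big[z,\ \max\Big(0,\frac{54.4\,{\rm eV}}{E}-1\Big)\Big].\tag{S6}$$

**Evaluation.** All integrals were evaluated by hand, to an estimated accuracy of 5%. We used Gaussian quadrature for $a$ and $P$. For the redshift integrals we used Simpson's rules in $\ln(1+z)$ with step $\tfrac12\ln2$, halved for the lightest mass. The tabulated masses are $m=27.2\times2^{k/2}$ eV.

**Table S1.** Response functions. For $E\le54.4$ eV, $\mathcal R\simeq0.2/E$ and $a\simeq0$.

| $E$ (eV) | $\sigma$ ($10^{-20}$ cm²) | $\mathcal R$ ($10^{-3}$ eV⁻¹) | $a$ | $p$ | $P_{\rm ap}$ | $P$ |
|---|---|---|---|---|---|---|
| 76.9 | 10.7 | 2.86 | 0.051 | – | 0.964 | 0.97 |
| 108.8 | 4.10 | 3.54 | 0.259 | – | 0.722 | 0.91 |
| 153.9 | 1.49 | 6.45 | 0.401 | 0.539 | 0.372 | 0.684 |
| 217.6 | 0.523 | 7.27 | 0.287 | 0.275 | 0.150 | 0.358 |
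| 307.7 | 0.178 | 4.21 | 0.131 | 0.110 | 0.054 | 0.144 |
| 435.2 | 0.0591 | 1.73 | 0.048 | 0.039 | 0.018 | 0.051 |

As an example, the nodes for $m=435$ eV are:

| $z$ | 0 | 0.41 | 1 | 1.83 | 3 |
|---|---|---|---|---|---|
| $1/[(1+z)h]$ | 1 | 0.563 | 0.279 | 0.127 | 0.055 |
| $e^{-t_{\rm IGM}}$ | 1 | 0.84 | 0.49 | 0.11 | 0.002 |
| $a$ | 0.287 | 0.401 | 0.259 | 0.051 | 0.001 |

Simpson's rule gives $\langle a\rangle=0.129$. With $\pi R^2\Sigma_c=5.70\times10^7M_\odot$, the cosmic term is $7.4\times10^6M_\odot$, as in Table I.

### S.II. Other particle models

The lifetime limits apply to any two-photon decay. A scalar mixing with the Higgs boson has $\Gamma=1.13\times10^{-6}\,(m/{\rm keV})^3\,\theta^2$ s⁻¹ [1]. Table I then gives $\theta<3.2\times10^{-10}$ at 435 eV.

For a decay to one photon and one massless invisible particle, the signals are halved. If a species makes up a fraction $\xi$ of the DM, they are multiplied by $\xi$.

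The cosmic term also constrains nonrelativistic relics that do not cluster in dwarf galaxies, such as light sterile neutrinos. For a one-photon decay at 435 eV, it gives $\tau>3.6\times10^{25}\,\xi$ s.
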